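\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\sd}{\mathcal S_d}
\newcommand{\bd}{B_{d+1}}
\newcommand{\dimh}{\dim_{\mathcal H}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\veps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Exceptional sets and sharp radial uniqueness for harmonic functions in the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u$ be harmonic in the unit ball of $\mathbb R^{d+1}$, let $1<p\le\infty$ and let $q$ be the conjugate exponent. We prove that if the $L^p$ means of $u$ are $o((1-r)^{-2+1/p})$ and if $u$ tends to zero along every radius, then $u=0$. If the means are $O((1-r)^{-\gamma})$ with $0<\gamma<2-1/p$, any set of radii of Hausdorff dimension less than $d-\gamma q$ may be disregarded. Both statements are sharp. They remain true for Abel means on every compact Riemannian manifold. In the uniqueness theorem of Bourgain and Ash--Wang for multiple trigonometric series summable to zero, this replaces the condition $\sum_{|k|\le R}|a_k|^2=o(R^2)$ by the optimal one, $o(R^3)$.
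\end{abstract}

\section{Introduction}
Since Fatou's work of 1906, it has been known that a Poisson integral converges radially outside a set of measure zero. One may ask how large this exceptional set can be. One may also ask how large it \emph{must} be when the radial limits fail to represent the function. The second question descends from Cantor's uniqueness theorem for trigonometric series, and it is the subject of this paper.

Let $d\ge1$, let $\bd$ be the unit ball of $\mathbb R^{d+1}$ and let $\sd$ be its boundary. We write $P[\mu]$ for the Poisson integral of a measure $\mu$ on $\sd$. For $u$ harmonic in $\bd$, put
$$M_p(u,r)=\|u(r\,\cdot)\|_{L^p(\sd)},\qquad A_u(\xi)=\limsup_{r\to1}|u(r\xi)|,\qquad \mathcal E(u)=\{A_u=+\infty\}.$$

The first question has a precise answer. The points at which $P[\mu]$ grows faster than $(1-r)^{-\beta}$ form a set of Hausdorff dimension at most $d-\beta$ (Armitage \cite{Ar}, Bayart and Heurteaux \cite{BH}). It is shown in \cite{BH} that a generic Poisson integral attains this bound for all $\beta$ at once.

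The second question is harder, because cancellation can hide a singularity from every radius. In the disc, the angular derivative of the Poisson kernel has radial limit zero everywhere, and it grows like $(1-r)^{-2}$. Shapiro \cite{Sh2} proved that no nonzero harmonic function which is $o((1-r)^{-2})$ behaves in this way. Dahlberg \cite{Da} extended the result to subharmonic functions; see \cite{BCT} for later work. For $d\ge2$ we know of no sharp result in terms of the means $M_p$. Our first theorem gives the least possible size of the exceptional set.

\begin{theorem}\label{T1}
Let $1\le p\le\infty$, $1/p+1/q=1$ and $0<\gamma<2-1/p$. Let $u$ be harmonic in $\bd$, with
$$M_p(u,r)=O\big((1-r)^{-\gamma}\big)\quad\text{and}\quad A_u\in L^1(\sd).$$
If $u$ is not the Poisson integral of an integrable function, then $\mathcal E(u)$ is nonempty and
$$\dimh\mathcal E(u)\ge d-\gamma q.$$
Conversely, there is a positive harmonic function with this growth whose radial limits vanish outside a compact set of dimension $\max(d-\gamma q,0)$.
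\end{theorem}

No topological assumption is made on $\mathcal E(u)$. It may be residual, as it is for the generic functions of \cite{BH}, so the usual reduction by Baire's theorem is not available.

Our second theorem locates the exact growth at which the exceptional set can disappear.

\begin{theorem}\label{T2}
Let $1<p\le\infty$ and let $u$ be harmonic in $\bd$, with
$$M_p(u,r)=o\big((1-r)^{-2+1/p}\big).$$
If $u$ is bounded on each radius and tends to zero along almost every radius, then $u=0$. Conversely, there is a nonzero harmonic function which tends to zero along every radius and satisfies $M_p(u,r)=O((1-r)^{-2+1/p})$ for all $p\in[1,\infty]$.
\end{theorem}

When $d=1$, each of these growth conditions implies Shapiro's. When $d\ge2$ and $p<\infty$, they allow $u$ to be much larger than $(1-r)^{-2}$. We do not know whether the first part of Theorem \ref{T2} holds for $p=1$.

The closest earlier work in several variables concerns series. Rudin \cite{Ru} treated Laplace series on $\mathcal S_2$ under a continuity assumption on their Riemann function. For multiple trigonometric series $\sum a_ke^{ik\cdot x}$, Shapiro \cite{Sh1} proved uniqueness under Abel summation when $\sum_{R-1<|k|\le R}|a_k|=o(R)$. This condition corresponds to $p=\infty$. Bourgain \cite{Bo} proved Cantor's theorem for spherical convergence in all dimensions. He started from the estimate $\sum_{|k|\le R}|a_k|^2=o(R^2)$, which follows from a theorem of Connes \cite{Co}. Ash and Wang \cite{AW} extended his theorem to Abel summation and to integrable sums under the same condition $o(R^2)$. They later treated some exceptional sets, in particular countable ones \cite{AW2}. Our proofs work on any compact manifold, and on the torus they give the following.

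\begin{corollary}\label{C1}
Consider a series $\sum_{k\in\mathbb Z^d}a_ke^{ik\cdot x}$ and its Abel means $\sum a_ke^{ik\cdot x-t|k|}$.
\begin{enumerate}
\item[(a)] If $\sum_{|k|\le R}|a_k|^2=o(R^3)$ and the Abel means tend to zero everywhere as $t\to0$, then all the $a_k$ vanish.
\item[(b)] Suppose that $\sum_{|k|\le R}|a_k|^2=O(R^\beta)$ with $0<\beta<3$. If, outside a set of Hausdorff dimension less than $d-\beta$, the Abel means converge to a finite integrable function $f$, then the series is the Fourier series of $f$.
\end{enumerate}
\end{corollary}

The series $\sum n\sin nx_1$ shows that $o(R^3)$ cannot be replaced by $O(R^3)$. Together with Connes' theorem, (a) gives a new proof of Bourgain's theorem, which makes no use of harmonic measure. Ash and Wang need only a one-sided integrability assumption on the sum, and we do not recover that refinement. The endpoint in (a) also has a geometric consequence.

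\begin{corollary}\label{C2}
Let $(e_k)$ be an orthonormal basis of Laplace eigenfunctions, ordered by eigenvalue, on a compact Riemannian manifold without boundary of dimension at most $3$. If $a_k\to0$ and $\sum a_ke_k$ converges, or is Abel summable, to zero at every point, then all the $a_k$ vanish.
\end{corollary}

Our starting point is an idea of Kozma and Olevski\u\i\ \cite{KO}. Working on the circle, they pair a distribution with its own partial sums, which are bounded on its support. In Section \ref{S3} we prove a local form of the positivity behind this pairing. It leads to an alternative at each scale: either the singularity is seen along radii, or it is concentrated near a nodal hypersurface. The second case forces growth with exponent $2-1/p$. In Section \ref{S4} we use this to construct a point of divergence outside any prescribed small set. Section \ref{S5} deals with the critical growth, and Section \ref{S6} contains the examples.

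\medskip
\noindent\textsc{Notations.} The exponent conjugate to $p$ is always $q$, so that $2-1/p=1+1/q$. Norms have their usual meaning when an exponent is infinite. Constants $C$ may depend on the data of the problem and on the integers $L,N$ introduced below. They do not depend on scales, on cells, or on the ratio $s$ between two scales. We write $C_s$ when dependence on $s$ is allowed.

\section{Preliminaries}\label{S2}
Let $X$ be a compact Riemannian manifold of dimension $d$ without boundary. Let $\nu\ge0$ and $D=(\nu^2-\Delta)^{1/2}$. For a distribution $T$ on $X$, put
$$u_t=e^{-tD}T,\qquad u^*_r=\sup_{0<t\le r}|u_t|,\qquad A=\lim_{r\to0}u_r^*.$$
We shall prove the following general statement.

\begin{theorem}\label{T3}
\begin{enumerate}
\item[(a)] Suppose that $\|u_t\|_p=O(t^{-\gamma})$ with $0<\gamma<1+1/q$, that $A\in L^1(X)$, and that $\{A=\infty\}$ is empty or has dimension less than $d-\gamma q$. Then $T\in L^1(X)$.
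\item[(b)] Suppose that $p>1$, that $\|u_t\|_p=o(t^{-1-1/q})$, and that $A$ is finite everywhere and zero almost everywhere. Then $T=0$.
\end{enumerate}
\end{theorem}

Let us deduce the direct parts of Theorems \ref{T1} and \ref{T2}. Expand $u(r\xi)=\sum r^nY_n(\xi)$ in spherical harmonics. The growth assumption gives a polynomial bound for $\|Y_n\|_2$, so $T=\sum Y_n$ is a distribution on $\sd$. For $\nu=(d-1)/2$ we have $DY_n=(n+\nu)Y_n$. Hence $u_t(\xi)=e^{-\nu t}u(e^{-t}\xi)$, and Theorem \ref{T3} applies.

For the corollaries, take $\nu=0$ and $p=2$, and use Parseval's identity and partial summation. In Corollary \ref{C2}, Weyl's law shows that $D$ has $O(R^3)$ eigenvalues in $[0,R]$. The corresponding sum of the $|a_k|^2$ is therefore $o(R^3)$.

From now on we may assume that $T$ is real and nonzero. We fix an integer $L$ so large that $T$ belongs to the Sobolev space $H^{-2L}$ and that $\ell:=2L-d\ge d+12$. In case (a) we also require $3/\ell<1+1/q-\gamma$. For a small ball $B$ of radius $\rho$, let
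$$\|\varphi\|_B=\sum_{k=0}^{2L}\rho^{k-d/2}\|\nabla^k\varphi\|_{L^2(B)}.$$
By the Sobolev inequalities, $\|\varphi\psi\|_B\le C\|\varphi\|_B\|\psi\|_B$, and $|\nabla^k\varphi|\le C\rho^{-k}\|\varphi\|_B$ on $B$ for $k\le\ell$. Suppose that $\|\varphi\|_B\le1$, that $B'\subset B$ has radius $s\rho$, and that $x\in B'$. Then
\begin{align}
\|\varphi\|_{B'}&\le C\big(|\varphi(x)|+s\rho|\nabla\varphi(x)|+s^2\big),\label{tay1}\\
\|\varphi\|_{B'}&\le C\big(\sup\nolimits_{B'}|\varphi|+s^3\big).\label{tay2}
\end{align}
Indeed, the terms with $k\ge3$ contribute $O(s^3)$. The others are handled by Taylor's formula and the equivalence of norms on quadratic polynomials.

For each small $r$ we fix a maximal $r$-separated subset of $X$. The open balls $Q=B(x_Q,2r)$ centred at its points are called \emph{cells}, and $\cD(r)$ is the family of these cells. The concentric dilate of $Q$ by a factor $\lambda$ is written $\lambda Q$. For $Q,Q'\in\cD(r)$ we put $[Q,Q']=1+\dist(x_Q,x_{Q'})/r$. We fix a smooth nonnegative partition of unity $(\chi_Q)_{Q\in\cD(r)}$ with $\supp\chi_Q\subset Q$ and $|\nabla^k\chi_Q|\le Cr^{-k}$ for $k\le 2L$. The \emph{mass} of a cell is
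$$m(Q)=\sup\big\{|\la T,\varphi\ra|;\ \varphi\in H^{2L},\ \supp\varphi\subset Q,\ \|\varphi\|_Q\le1\big\}.$$
Thus $m(Q)\le Cr^{-2L}$, and
\begin{equation}\label{pair}
|\la T,\chi_Q\varphi\ra|\le C\|\varphi\|_Q\,m(Q).
\end{equation}
The left side of \eqref{pair} vanishes unless $Q$ meets $\supp T\cap\supp\varphi$.

\begin{lemma}\label{Lgrowth}
If $\|u_t\|_p=O(t^{-\gamma})$ with $0<\gamma\le2$, then
$$\Big(\sum_{Q\in\cD(r)}m(Q)^p\Big)^{1/p}=O(r^{d/q-\gamma}).$$
The same holds with $o$ in place of $O$.
\end{lemma}
\begin{proof}
Let $\varphi=\sum\omega_Q\varphi_Q$, where $\supp\varphi_Q\subset Q$ and $\|\varphi_Q\|_Q\le1$. Since $D^4$ is a differential operator, we have $\|\varphi\|_q+r^4\|D^4\varphi\|_q\le Cr^{d/q}\|\omega\|_q$. Expanding $(1-e^{-rD})^4T$ gives
$$T=4u_r-6u_{2r}+4u_{3r}-u_{4r}+\int_{[0,r]^4}D^4u_{t_1+\dots+t_4}\,dt.$$
Hence $|\la T,\varphi\ra|\le Cr^{d/q-\gamma}\|\omega\|_q\sup_{t\le4r}t^\gamma\|u_t\|_p$. We conclude by duality.
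\end{proof}

We shall use a theorem of Wongkew \cite{Wo}. If $Z\subset\mathbb R^d$ is the zero set of a nonzero polynomial of degree at most $k$, then the $\delta$-neighbourhood of $Z$ meets a ball of radius $\tau\ge\delta$ in a set of volume at most $C(d,k)\delta\tau^{d-1}$.

\begin{lemma}\label{Lnodal}
Let $Q\in\cD(r)$, $\|g\|_{4Q}\le1$ and $0<s<1/2$. Call a cell $Q'\in\cD(sr)$ \emph{nodal} for $g$ if it meets $Q$ and $\inf_{Q'}|g|\le s^3$. Every nodal cell satisfies $\|g\|_{Q'}\le Cs$. All of them, with at most $Cs^{1-d-3/\ell}$ exceptions, satisfy $\|g\|_{Q'}\le Cs^3$.
\end{lemma}
\begin{proof}
The first assertion follows from \eqref{tay1}. For the second, let $\tau=s^{3/\ell}$ and cover $2Q$ by $C\tau^{-d}$ balls of radius $\tau r$ centred in $2Q$. Fix one of these balls. Let $P$ be the Taylor polynomial of $g$ of degree $\ell-1$ at its centre, in normal coordinates. On the nodal cells centred in this ball, we have $|g-P|\le C's^3$.

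Suppose that such a cell satisfies $\sup_{Q'}|g|>(2C'+2)s^3$. Then $P$ is not constant, and $Q'$ meets the zero set of $P^2-(C'+2)^2s^6$. By Wongkew's theorem this happens for at most $C(\tau/s)^{d-1}$ cells. Summing over the balls, we get at most $Cs^{1-d}/\tau$ cells. To all the others we apply \eqref{tay2}.
\end{proof}

\section{Testing a distribution against its own means}\label{S3}
The mass of a cell is defined with arbitrary test functions. We now show that it is detected by test functions built from the Abel means of $T$ itself.

\begin{lemma}\label{Lpos}
Let $N>d$ be an integer. For each small $r$ there are a function $J_r\in H^{2L}$ and positive numbers $b(Q)$, $Q\in\cD(r)$, with the following properties. Put
$$g_Q=J_r/b(Q),\qquad c(Q)=|\la T,\chi_Qg_Q\ra|.$$
Then
\begin{enumerate}
\item[(i)] $|J_r|\le Cu^*_{Cr}$ everywhere;
\item[(ii)] $\|g_Q\|_{4Q}\le1$, and $|\la T,\varphi\ra|\le Cr^db(Q)\|\varphi\|_{4Q}$ whenever $\supp\varphi\subset4Q$;
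\item[(iii)] $m(Q_0)\le C\sum_{Q\in\cD(r)}[Q_0,Q]^{-N}c(Q)$ for all $Q_0\in\cD(r)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\kappa=3N+d+2$ and define
$$k(\lambda)=1-(1-e^{-|\lambda|})^{\kappa+1},\qquad j(\lambda)=\int_0^1k(t\lambda)t^{4L-1}dt,\qquad J_r=j(rD)T.$$
The function $k(trD)T$ is a fixed linear combination of $u_{tr},\dots,u_{(\kappa+1)tr}$. The integral giving $J_r$ converges uniformly, since $\|u_t\|_\infty\le Ct^{-2L-d}$. This proves (i).

The function $j$ is even, positive and of class $C^\kappa$. At infinity, $\lambda^{4L}j(\lambda)$ is a positive constant plus a term which decays exponentially together with its derivatives. Put
$$a=j^{1/2},\qquad h(\lambda)=(1+\lambda^2)^La(\lambda),\qquad\Lambda=(1+r^2D^2)^L,\qquad v=a(rD)T\in L^2.$$
Then $J_r=a(rD)v$ and $T=\Lambda\,(1/h)(rD)v$. Note that $\Lambda$ is an elliptic differential operator of order $2L$. We write $v(Q)=r^{-d/2}\|v\|_{L^2(Q)}$.

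Each function $G\in\{a,h,1/h\}$ is the sum of a constant and an even function whose Fourier transform is $O((1+|t|)^{-\kappa})$. As in \cite{CGT}, we express $G(rD)$ by Fourier inversion in terms of the operators $\cos(trD)$. These are contractions of $L^2$ which enlarge supports by at most $r|t|$. Therefore
\begin{equation}\label{off}
r^{-d/2}\|G(rD)(\chi_{Q'}v)\|_{L^2(8Q)}\le C[Q,Q']^{1-\kappa}v(Q').
\end{equation}
Since $\Lambda a(rD)=h(rD)$, the interior elliptic estimate at scale $r$ gives
\begin{equation}\label{off2}
\|a(rD)(\chi_{Q'}v)\|_{4Q}\le C_1[Q,Q']^{1-\kappa}v(Q').
\end{equation}
Define $b(Q)=C_1\sum_{Q'}[Q,Q']^{1-\kappa}v(Q')$. The first part of (ii) follows from \eqref{off2}. The second follows from \eqref{off} and the identity $\la T,\varphi\ra=\int(1/h)(rD)v\cdot\Lambda\varphi$.

To prove (iii), let $\theta\in(0,1)$ and $w_Q=(1+\theta\dist(x_Q,x_{Q_0})/r)^{-2N}$. Then
$$w_{Q'}\le[Q,Q']^{2N}w_Q,\qquad |w_Q-w_{Q'}|\le C\theta[Q,Q']^{2N}w_Q.$$
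By Schur's test, the matrix $[Q,Q']^{2N+1-\kappa}$ is bounded on $\ell^2(w)$, uniformly in $\theta$ and $Q_0$. In particular $\sum w_Qb(Q)^2\le C\sum w_Qv(Q)^2$. Now set
$$I(Q,Q')=\la T,\chi_Q\,a(rD)(\chi_{Q'}v)\ra.$$
Its two marginal sums are
$$\sum_QI(Q,Q')=\int\chi_{Q'}v^2,\qquad\sum_{Q'}I(Q,Q')=\la T,\chi_QJ_r\ra.$$
Moreover $|I(Q,Q')|\le Cr^db(Q)[Q,Q']^{1-\kappa}v(Q')$, by (ii) and \eqref{off2}. It follows that
\begin{align*}
r^d\sum_Qw_Qv(Q)^2&\le C\sum_{Q,Q'}w_{Q'}I(Q,Q')\\
&\le C\sum_Qw_Qb(Q)c(Q)+C\sum_{Q,Q'}|w_Q-w_{Q'}|\,|I(Q,Q')|\\
&\le C\sum_Qw_Qb(Q)c(Q)+C\theta r^d\sum_Qw_Qv(Q)^2.
\end{align*}
We fix $\theta$ small enough to absorb the last term. The Cauchy--Schwarz inequality then yields $r^{2d}\sum w_Qb(Q)^2\le C\sum w_Qc(Q)^2$. Hence
$$m(Q_0)\le Cr^db(Q_0)\le C\sum_Qw_Q^{1/2}c(Q),$$
which is (iii).
\end{proof}

We record three consequences. First, $c(Q)\le Cm(Q)\le Cr^db(Q)$. Next, distant cells are negligible in (iii): for $0<\veps<1$,
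\begin{equation}\label{tail}
\sum_{Q:\ \dist(x_Q,x_{Q_0})>r^{1-\veps}}[Q_0,Q]^{-N}c(Q)\le Cr^{\veps N-d-2L}.
\end{equation}
Finally, \eqref{pair} gives, for $0<s<1/2$,
\begin{equation}\label{split}
c(Q)\le\sum_{Q'\in\cD(sr)}|\la T,\chi_{Q'}\chi_Qg_Q\ra|\le C\sum_{Q'\in\cD(sr),\ Q'\cap Q\ne\varnothing}\|g_Q\|_{Q'}\,m(Q').
\end{equation}

\section{Minorisation of the size of the exceptional set}\label{S4}
By Lemma \ref{Lgrowth}, Theorem \ref{T3}(a) is the case $\Omega=X$ of the next proposition. The local form will be needed in Section \ref{S5}.

\begin{proposition}\label{P1}
Let $\Omega\subset X$ be open and let $0<\gamma<1+1/q-3/\ell$. Suppose that
\begin{equation}\label{loc}
\Big(\sum_{Q\in\cD(r),\ Q\subset\Omega}m(Q)^p\Big)^{1/p}=O(r^{d/q-\gamma}).
\end{equation}
Suppose also that $A\in L^1(\Omega)$, and that $E=\Omega\cap\{A=\infty\}$ is empty or has dimension less than $d-\gamma q$. Then $T$ coincides in $\Omega$ with a function whose modulus is at most a constant multiple of $A$.
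\end{proposition}

We first choose the parameters. If $E\neq\varnothing$, take $\alpha>\dimh E$, $\veps\in(0,1/2]$ and $\eta\in(0,1]$ such that
$$(d-\alpha-\veps d)/q-\gamma\ge\eta.$$
If $E=\varnothing$, take $\veps=1/2$ and $\eta=1$. We apply Lemma \ref{Lpos} with $\veps N\ge2L+2d+1$. A small number $s$ will be fixed in the proof of Lemma \ref{Lesc}. Put
$$r_n=s^n,\qquad\rho_n=r_n^{1-\veps},\qquad\cD_n=\cD(r_n).$$
We assume $s\le1/4$, so that $\rho_{n+1}\le\rho_n/2$. We consider only values of $n$ so large that $\rho_n\ge10r_n$.

Suppose that $E\ne\varnothing$. For each $i\ge1$, cover $E$ by balls whose radii $t$ satisfy $\sum t^\alpha\le2^{-i}s^\alpha$, and round each radius up to a power of $s$. Let $O_n$ be the union of all the resulting balls of radius $r_n$. There are at most $r_n^{-\alpha}$ such balls, and $E\subset\limsup O_n$. If $E=\varnothing$, let $O_n=\varnothing$.

A cell $Q\in\cD_n$ is \emph{forbidden} if $\dist(x_Q,O_n)\le10\rho_n$. When $E\ne\varnothing$ there are at most $Cr_n^{-\alpha-\veps d}$ forbidden cells. So in all cases \eqref{loc} and H\"older's inequality give
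\begin{equation}\label{forb}
\sum_{Q\in\cD_n\text{ forbidden},\ Q\subset\Omega}m(Q)\le Cr_n^\eta.
\end{equation}

The following lemma is where the growth condition enters. It says that a fixed proportion of any mass is seen by $u^*$ at some smaller scale.

\begin{lemma}\label{Lesc}
Let $\cA\subset\cD_n$, and suppose that $U=\bigcup_{Q\in\cA}B(x_Q,5\rho_n)$ is contained in $\Omega$. Then there are $n'>n$ and a family $\cV\subset\cD_{n'}$ such that
$$\sum_{Q\in\cA}m(Q)\le C\sum_{Q\in\cV}m(Q)+Cr_n^\eta,$$
and such that each $Q\in\cV$ is contained in $U\setminus\bigcup_{n<k\le n'}O_k$ and satisfies
\begin{equation}\label{vis}
m(Q)\le C_s\,r_{n'}^d\inf_Qu^*_{Cr_n}.
\end{equation}
\end{lemma}
\begin{proof}
We construct nonnegative weights $\omega_k$ on $\cD_k$ for $k\ge n$, starting from the indicator function $\omega_n$ of $\cA$. Given $\omega_k$, put
$$\tilde\omega(Q)=\sum_{Q_0:\ \dist(x_Q,x_{Q_0})\le\rho_k}[Q_0,Q]^{-N}\omega_k(Q_0).$$
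Then $\|\tilde\omega\|_\infty\le C\|\omega_k\|_\infty$ and $\|\tilde\omega\|_q\le C\|\omega_k\|_q$. By Lemma \ref{Lpos}(iii), \eqref{tail} and \eqref{split},
$$\sum_{Q\in\cD_k}\omega_k(Q)m(Q)\le C\sum_{(Q,Q')}\tilde\omega(Q)\|g_Q\|_{Q'}m(Q')+C\|\omega_k\|_\infty r_k.$$
The last sum runs over the intersecting pairs $Q\in\cD_k$, $Q'\in\cD_{k+1}$ with $\tilde\omega(Q)>0$. Each $Q'$ occurs in at most $C$ pairs, and its centre is within $2\rho_k$ of the centre of a cell on which $\omega_k>0$. By induction, $Q'\subset U$. We distinguish three kinds of pairs.

If $Q'$ is forbidden, we use \eqref{forb}.

If $Q'$ is neither forbidden nor nodal for $g_Q$, we put it into a family $\cV_{k+1}$. In this case $|J_{r_k}|>s^3b(Q)$ on $Q'$, while $m(Q')\le C_sr_{k+1}^db(Q)$ by Lemma \ref{Lpos}(ii). By Lemma \ref{Lpos}(i), $Q'$ satisfies \eqref{vis} with $n'=k+1$.

The remaining pairs are nodal, and their coefficients, summed over $Q$, define $\omega_{k+1}(Q')$. We obtain
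\begin{equation}\label{step}
\sum_{\cD_k}\omega_km\le\sum_{\cD_{k+1}}\omega_{k+1}m+C\|\omega_k\|_\infty\Big(\sum_{\cV_{k+1}}m+r_n^\eta\Big).
\end{equation}
Lemma \ref{Lnodal} gives
$$\|\omega_{k+1}\|_\infty\le Cs\|\omega_k\|_\infty,\qquad
\|\omega_{k+1}\|_q\le Cs^{1+(1-d-3/\ell)/q}\|\omega_k\|_q.$$
We now fix $s$ so that, with these constants, $Cs\le1/2$ and $Cs^{1+1/q-3/\ell-\gamma}\le1/2$. Then $\|\omega_k\|_\infty\le2^{n-k}$, and \eqref{loc} shows that
$$\sum_{\cD_k}\omega_km\le C\|\omega_k\|_q\,r_k^{d/q-\gamma}\longrightarrow0.$$
Summing \eqref{step}, we get
$$\sum_\cA m\le C\sum_{k\ge n}2^{n-k}\Big(\sum_{\cV_{k+1}}m+r_n^\eta\Big).$$
So one of the families $\cV_{n'}$ has the required mass. For $n<k\le n'$, each of its cells lies within $5\rho_k$ of the centre of a cell of $\cD_k$ which is not forbidden. It is therefore disjoint from $O_k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
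Fix an open set $\Omega_0$ with closure in $\Omega$. We consider only values of $n$ so large that the cells of $\cD_n$ meeting $\Omega_0$ lie in $\Omega$. Let $C_0$ be a large constant, independent of $\Omega_0$. Say that an open set $V\subset\Omega_0$ is \emph{charged at level $n$} if there is a function $\varphi$ with compact support in $V$ such that $\|\varphi\|_B\le1$ for all balls $B$ of radius $2r_n$, and
$$\delta:=\la T,\varphi\ra-C_0\Big(\int_VA+r_n^\eta\Big)>0.$$

\emph{Claim. If $V$ is charged at level $n$ and $M$ is large enough, then there is a set $V'$, charged at some level $n'>n$, such that $\overline{V'}\subset V$, $u_1^*>M$ on $V'$, and $V'\cap O_i=\varnothing$ for $n<i\le n'$.}

Let $\zeta_i$ be the sum of the $\chi_Q$ over the cells of $\cD_i$ which are not forbidden, and let $\varphi_k=\varphi\prod_{n<i\le k}\zeta_i$. We have $0\le\zeta_i\le1$ and $\sum_{i\le k}r_i^{-1}\le2r_k^{-1}$. So Leibniz's formula and \eqref{tay1} give $\|\varphi_k\|_Q\le C$ for $Q\in\cD_k\cup\cD_{k+1}$, uniformly in $k$. By \eqref{pair} and \eqref{forb}, $|\la T,\varphi_k-\varphi_{k+1}\ra|\le Cr_{k+1}^\eta$. If $C_0$ is large enough, it follows that
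$$\la T,\varphi_k\ra\ge C_0\int_VA+\delta\qquad\text{for all }k>n.$$

Let $\cA$ be the family of cells of $\cD_k$ which meet $\supp\varphi_k$. For $n<i\le k$, their centres are at distance more than $5\rho_k$ from $O_i$. If $k$ is large, the closed balls of radius $5\rho_k$ about these centres lie in $V$. We apply Lemma \ref{Lesc} to $\cA$. It gives $n'>k$ and a family $\cV\subset\cD_{n'}$ whose cells have closure in $V$ and avoid $O_i$ for $n<i\le n'$.

Let $\cV'$ consist of the cells of $\cV$ on which $\inf u^*_{Cr_k}>M$. Using \eqref{pair}, and then \eqref{vis} for the cells of $\cV\setminus\cV'$, we find
$$C_0\int_VA+\delta\le C\sum_{\cA}m\le C\sum_{\cV'}m+C_s\int_V\min(M,u^*_{Cr_k})+Cr_k^\eta.$$
As $k\to\infty$, the last integral tends to $\int_V\min(M,A)$. We take $C_0\ge C_s$. Then $\sum_{\cV'}m\ge\delta/C$ for all large $k$.

Let $V'$ be the union of the cells of $\cV'$. Adding nearly extremal test functions for these cells and dividing by a constant, we obtain a function $\varphi'$ with compact support in $V'$ such that $\|\varphi'\|_B\le1$ on balls of radius $2r_{n'}$ and $\la T,\varphi'\ra\ge\delta/C$. Here $C$ depends neither on $M$ nor on $k$. On the other hand,
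$$\int_{V'}A+r_{n'}^\eta\le\int_{\Omega\cap\{u_1^*>M\}}A+r_k^\eta.$$
The function $u_1^*$ is finite wherever $A$ is finite. So the right side can be made arbitrarily small by choosing first $M$ and then $k$. This proves the claim.

Suppose that some set is charged at a level $n$. Iterating the claim with $M\to\infty$, we get nonempty open sets, each of which contains the closure of the next. A point $x$ of their intersection satisfies $u_1^*(x)=\infty$, so $x\in E$. But $x$ belongs to no $O_i$ with $i>n$. This is a contradiction, so no set is charged.

Now let $V\subset\Omega_0$ be open and let $\varphi\in C_c^\infty(V)$. We have $\|\varphi\|_B\le C\|\varphi\|_\infty$ on all sufficiently small balls. Letting $n\to\infty$, we deduce that
$$|\la T,\varphi\ra|\le CC_0\|\varphi\|_\infty\int_VA.$$
Thus $T$ is a measure in $\Omega_0$, with total variation dominated by $CC_0A$. Since $\Omega_0$ is arbitrary, the proposition follows.
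\end{proof}

\section{The critical growth}\label{S5}
We now prove Theorem \ref{T3}(b), so $q<\infty$. At the critical exponent, the constant lost at each step of Lemma \ref{Lesc} can no longer be absorbed. Instead, we shall follow a single test function through a very sparse sequence of scales, with summable errors.

Let $F=\supp T$. The closed sets $\{u_1^*\le M\}$ cover $X$. By Baire's theorem, there are $x_0\in F$ and $R>0$ such that $u_1^*$ is bounded on $F\cap B(x_0,2R)$. We apply Lemma \ref{Lpos} with $N=9(2L+3d+1)$. For small $r$,
\begin{equation}\label{bdd}
|J_r|\le C\quad\text{on }F\cap B(x_0,2R).
\end{equation}
Apart from tails estimated by \eqref{tail}, everything below takes place in this ball. We take $R$ so small that the ball lies in a chart where the metric is very close to the Euclidean one. Gradients are computed in this chart.

For $U\subset X$, put
$$e(U,r)=r^{1-(d-1)/q}\Big(\sum_{Q\in\cD(r),\ Q\cap U\ne\varnothing}m(Q)^p\Big)^{1/p}.$$
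Lemma \ref{Lgrowth} shows that $e(X,r)\to0$ as $r\to0$. If the cells of $\cA\subset\cD(r)$ all meet $U$, H\"older's inequality gives
\begin{equation}\label{hold}
\sum_{Q\in\cA}r\,m(Q)\le(r^{d-1}\#\cA)^{1/q}\,e(U,r).
\end{equation}

Say that $x\in F$ is \emph{flat at scale $\rho$}, with defining function $g$, if on the ball $B=B(x,100\rho)$ we have
$$|\nabla g(x)|=1,\quad\sup_B|\nabla g-\nabla g(x)|\le\tfrac1{100},\quad\|g\|_B\le C_2\rho,\quad\sup_{F\cap B}|g|\le\rho^{5/4}.$$
The constant $C_2$ is the one given by the next proof.

\begin{lemma}\label{Lflat}
Let $r$ and $s$ be small enough, with $s\ge r^{1/100}$. Let $Q\in\cD(r)$ satisfy $b(Q)\ge r^{-1/2}$. Let $Q'\in\cD(sr)$ meet $Q$, and let $x\in F\cap Q'$. Then $Q'$ is nodal for $g_Q$, so that $\|g_Q\|_{Q'}\le Cs$. Moreover, at least one of the following holds:
\begin{enumerate}
\item[(i)] $\|g_Q\|_{Q'}\le Cs^{3/2}$;
\item[(ii)] $x$ is flat at scale $sr$, with defining function $g_Q/|\nabla g_Q(x)|$.
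\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{bdd}, $|g_Q|\le Cr^{1/2}\le s^3$ on $F\cap4Q$. If $r|\nabla g_Q(x)|<s^{1/2}$, then (i) follows from \eqref{tay1}. Otherwise, let $g=g_Q/|\nabla g_Q(x)|$ and $B=B(x,100sr)$. Then $\|g\|_B\le Csr$ by \eqref{tay1}, and $\nabla g$ oscillates by at most $Cs^{1/2}$ on $B$. On $F\cap B$ we have $|g|\le Cr^{3/2}s^{-1/2}\le(sr)^{5/4}$.
\end{proof}

In the next lemma, $\la T,\psi g_*\ra$ plays the role of the dipole moment of $T$ near a flat point. This lemma is the only place where we use $o$ rather than $O$. The device of obtaining a Lipschitz graph from a summable sequence of changes of direction is familiar from rectifiability theory; see for instance \cite{Jo}.

\begin{lemma}\label{Ldip}
Let $x_*$ be flat at a sufficiently small scale $r_0$, with defining function $g_*$, and let $B_*=B(x_*,100r_0)$. Let $\psi$ be supported in $B(x_*,4r_0)$, with $0\le\psi\le1$ and $|\nabla^k\psi|\le Cr_0^{-k}$ for $k\le2L$. Then
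$$|\la T,\psi g_*\ra|\le r_0^{(d-1)/q}\sum_\rho\lambda_\rho\,e(B_*,\rho)+Cr_0^{d+1/2}.$$
The sum runs over a countable set of scales $\rho\le r_0$. These scales and the numbers $\lambda_\rho\ge0$ depend on $r_0$ but not on $x_*$, $g_*$ or $\psi$. Moreover, $\sum\lambda_\rho\to0$ as $r_0\to0$.
\end{lemma}
\begin{proof}
\emph{Step 1: the scales.} Let $\tau_0=r_0$. Given $\tau=\tau_j$, put
$$K=\big\lfloor(\log1/\tau)^{1/2}\big\rfloor,\qquad s=s_j=1/K,\qquad\rho_k=\tau^{9/8}s^{2k}\quad(0\le k\le K),$$
and $\tau'=\tau_{j+1}=s\rho_K$. Since $s^{2K+2}=\tau^{o(1)}$, all these scales, and also $s\tau'$, lie in $[\tau^{7/6},\tau^{9/8}]$. The numbers $\log(1/\tau_j)$ grow geometrically. Hence
\begin{equation}\label{summ}
\sum_js_j^{1/(4q)}\longrightarrow0\quad\text{as }r_0\to0.
\end{equation}

\emph{Step 2: the test functions.} We shall construct functions $\Phi_j=\sum_y\psi_yg_y$, starting from $\Phi_0=\psi g_*$. The sum is indexed by finitely many \emph{base points} $y\in F$, at most $C$ of which lie in any ball of radius $\tau_j$. We require the following, with constants independent of $j$.
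\begin{enumerate}
\item[(P1)] The functions $\psi_y$ are nonnegative and supported in $B(y,4\tau_j)$. They satisfy $\sum_y\psi_y\le1$ and $|\nabla^k\psi_y|\le C\tau_j^{-k}$ for $k\le 2L$.
\item[(P2)] On $B=B(y,20\tau_j)$ we have $\|g_y\|_B\le C\tau_j$, and $|g_y|\le\tau_j^{6/5}$ on $F\cap B$.
\item[(P3)] On this ball, $|\nabla g_y|\ge\tau_j^{1/100}$ and $\nabla g_y\in\cK_j$. Here $\cK_j$ is the convex set of vectors of length at most $1+\theta_j$ which make an angle at most $\theta_j$ with $\nabla g_*(x_*)$, together with $0$.
\item[(P4)] If $j\ge1$, each base point is within $4\tau_{j-1}$ of a base point of $\Phi_{j-1}$.
\end{enumerate}
We take $\theta_0=1/50$ and $\theta_{j+1}=\theta_j+Cs_j^{1/4}$. By \eqref{summ}, $\theta_j\le1/20$ for all $j$. The properties hold for $j=0$, with the single base point $x_*$.

Suppose that $\Phi_0,\dots,\Phi_j$ have been constructed, and write $\tau=\tau_j$. On $F$, we have $|\Phi_j|\le\tau^{6/5}$ and $\dist(\nabla\Phi_j,\cK_j)\le C\tau^{1/5}$. By \eqref{tay1},
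\begin{equation}\label{phi}
\|\Phi_j\|_B\le Ct\quad\text{for every ball $B$ of radius $t\in[\tau^{7/6},2\tau]$ meeting }F.
\end{equation}

\emph{Step 3: a packing estimate.} Let $\Gamma_j$ be the set of points of $F$ within $5\tau_j$ of a base point of $\Phi_j$. By (P4), $\Gamma_j\subset\dots\subset\Gamma_0$. Let $\pi$ be the orthogonal projection onto the hyperplane $\nabla g_*(x_*)^\perp$. We claim that
$$|\pi(z-z')|\ge\tfrac12\dist(z,z')\quad\text{if }z,z'\in\Gamma_j\text{ and }\dist(z,z')\ge\tau^{7/6}.$$
To see this, let $i\le j$ be the largest index with $\dist(z,z')\le10\tau_i$. Then $\dist(z,z')\ge\tau_i^{7/6}$, and both points lie in $B(y,20\tau_i)$ for some base point $y$ of $\Phi_i$. By the mean value theorem and (P2), there is a value $\xi$ of $\nabla g_y$ such that $|\xi\cdot(z-z')|\le2\tau_i^{6/5}$. Since $6/5-1/100-7/6>0$, (P3) shows that $z-z'$ is almost orthogonal to $\xi\in\cK_i$. The claim follows.

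Now consider points $z_a\in\Gamma_j$ and radii $t_a\in[\tau^{7/6},r_0]$ such that $\dist(z_a,z_{a'})\ge\max(t_a,t_{a'})$ for $a\ne a'$. The balls of the hyperplane with centres $\pi z_a$ and radii $t_a/5$ are disjoint. Therefore
\begin{equation}\label{pack}
\sum_at_a^{d-1}\le Cr_0^{d-1}.
\end{equation}
(When $d=1$, the claim shows that there is at most one point $z_a$.) In particular, for $t\in[\tau^{7/6},r_0]$, at most $C(r_0/t)^{d-1}$ cells of $\cD(t)$ meet $\Gamma_j$. We use this count in \eqref{hold} without further comment.

\emph{Step 4: removing the part which is far from flat points.} For $1\le k\le K$, let $S_k$ be the set of points of $\Gamma_j$ which are flat at scale $\rho_k$. For $a\in\{1,2\}$, let
$$Z_k^a=\{z\in\Gamma_j;\ \dist(z,S_i)>a\rho_i\text{ for all }1\le i<k\}.$$
Let $\cN_k$ be the family of cells of $\cD(\rho_k)$ which meet $S_k\cap Z_k^1$. Take a maximal $\rho_k$-separated subset of each $S_k\cap Z_k^1$, and apply \eqref{pack} to all these points together. This gives $\sum_k\rho_k^{d-1}\#\cN_k\le Cr_0^{d-1}$. So at least half of the indices $k$ satisfy
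\begin{equation}\label{few}
\rho_k^{d-1}\#\cN_k\le Cs\,r_0^{d-1}.
\end{equation}
Among them we fix one for which
$$e(B_*,\rho_k)+e(B_*,\rho_k/s)\le\bar e_j:=\frac2K\sum_{i=1}^K\big(e(B_*,\rho_i)+e(B_*,\rho_i/s)\big).$$

Put $r=\rho_k/s=s\rho_{k-1}$. Let $\cP$ be the family of cells of $\cD(r)$ which meet $Z_k^2\cap\supp\Phi_j$. We estimate $\sum_{Q_0\in\cP}r\,m(Q_0)$ by Lemma \ref{Lpos}(iii). The pairs $(Q_0,Q)$ are sorted according to $t=\dist(x_Q,x_{Q_0})$.
\begin{itemize}
\item Suppose that $t>r_0$. Since $r_0\ge r^{8/9}$, \eqref{tail} bounds the total contribution by $Cr^{d+1}$.
\item Suppose that $\rho_{k-1}/2<t\le r_0$. The row and column sums of this part of the matrix $[Q_0,Q]^{-N}$ are at most $Cs$. Since $c(Q)\le Cm(Q)$, H\"older's inequality bounds the contribution by $Cs\,r_0^{(d-1)/q}e(B_*,r)$.
\item Suppose that $t\le\rho_{k-1}/2$ and $b(Q)<r^{-1/2}$. Then $r\,c(Q)\le Cr^{d+1/2}$, so the contribution is at most $Cr^{3/2}r_0^{d-1}$.
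\item Suppose that $t\le\rho_{k-1}/2$ and $b(Q)\ge r^{-1/2}$. We use \eqref{split}. If $Q'\in\cD(\rho_k)$ meets $Q$ and $x\in F\cap Q'$, then $x$ is within $\rho_{k-1}$ of $Z_k^2\cap\supp\Phi_j$. Hence $x\in Z_k^1$. By Lemma \ref{Lflat}, $r\|g_Q\|_{Q'}$ is at most $C\rho_k$, and it is at most $Cs^{1/2}\rho_k$ unless $Q'\in\cN_k$. By \eqref{hold} and \eqref{few}, the contribution is at most $C(s^{1/2}+s^{1/q})r_0^{(d-1)/q}e(B_*,\rho_k)$.
\end{itemize}
Let $\Psi=(1-\sum_{Q\in\cP}\chi_Q)\Phi_j$. By \eqref{pair}, \eqref{phi} and these four estimates,
\begin{equation}\label{err1}
|\la T,\Phi_j-\Psi\ra|\le Cs^{1/(4q)}r_0^{(d-1)/q}\bar e_j+C\tau^{3/2}r_0^{d-1}.
\end{equation}

The function $\Psi$ vanishes near every point of $Z_k^2$. So each point of $F\cap\supp\Psi$ is within $3\rho_i$ of a point of $S_i$, for some $i<k$. On $F$ we have $|\Psi|\le\tau^{6/5}$ and $\dist(\nabla\Psi,\cK_j)\le C\tau^{6/5}/r\le s$. Finally, $\Psi$ satisfies \eqref{phi} for radii in $[\tau^{7/6},r]$.

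\emph{Step 5: changing the defining functions.} For each $Q\in\cD(\tau')$ which meets $F\cap\supp\Psi$, choose a point $y$ in this intersection. Let $g$ be the defining function of a point of $S_i$ within $3\rho_i$ of $y$. Let $g_y$ be the constant multiple of $g$ for which the vector
$$w=\nabla\Psi(y)-\nabla g_y(y)$$
is orthogonal to $\nabla g(y)$. The multiplier has modulus at most $2$.

On $B=B(y,\rho_K)=B(y,\tau'/s)$ we have $\|\Psi\|_B+\|g\|_B\le C\rho_K$. Both functions are at most $s\tau'$ in modulus on $F\cap B$. We distinguish three cases.
\begin{itemize}
\item Suppose that $|\nabla\Psi(y)|\le s^{1/4}$. Then $\|\Psi\|_Q\le Cs^{1/4}\tau'$ by \eqref{tay1}. We discard $\chi_Q\Psi$.
\item Suppose that $|\nabla\Psi(y)|>s^{1/4}$ and $|w|>s^{1/2}$, which requires $d\ge2$. By Taylor's formula, every $z\in F\cap Q$ satisfies
$$|\nabla g(y)\cdot(z-y)|+|w\cdot(z-y)|\le Cs\tau'.$$
So $F\cap Q$ lies in a box with one side $Cs\tau'$, one side $Cs^{1/2}\tau'$, and the other sides $C\tau'$. It meets at most $Cs^{1/2}s^{1-d}$ cells $Q'\in\cD(s\tau')$, and $\|\chi_Q\Psi\|_{Q'}\le Cs\tau'$ for each of them. We discard $\chi_Q\Psi$.
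\item Suppose that $|\nabla\Psi(y)|>s^{1/4}$ and $|w|\le s^{1/2}$. Then $\|\Psi-g_y\|_Q\le Cs^{1/2}\tau'$ by \eqref{tay1}. We make $y$ a base point, with $\psi_y=\chi_Q$, and we replace $\chi_Q\Psi$ by $\chi_Qg_y$.
\end{itemize}
This defines $\Phi_{j+1}$. Properties (P1) and (P4) are clear. Property (P2) follows from \eqref{tay1} and the inequality $2\rho_i^{5/4}\le2\tau^{45/32}\le\tau'^{\,6/5}$. Its constant comes from the definition of flatness and does not involve the previous stages. On $B(y,20\tau')$ we have $\nabla g_y=\nabla\Psi(y)+O(s^{1/2})$, while $|\nabla\Psi(y)|>s^{1/4}$. This gives (P3).

We apply \eqref{pair} and \eqref{hold} at scale $\tau'$ in the first and third cases, and at scale $s\tau'$ in the second. The result is
\begin{equation}\label{err2}
|\la T,\Psi-\Phi_{j+1}\ra|\le Cs^{1/(4q)}r_0^{(d-1)/q}\big(e(B_*,\tau')+e(B_*,s\tau')\big).
\end{equation}

\emph{Step 6: conclusion.} By \eqref{pair}, \eqref{phi} and \eqref{hold},
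$$|\la T,\Phi_j\ra|\le Cr_0^{(d-1)/q}e(X,\tau_j)\longrightarrow0.$$
The lemma follows by summing \eqref{err1} and \eqref{err2} over $j$ and using \eqref{summ}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(b)]
We show that the growth is in fact subcritical near $x_0$. Let $s$ be a small fixed number, let $r$ be small, and let $Q\in\cD(r)$ be such that $4Q\subset B(x_0,2R)$. If $b(Q)<r^{-1/2}$, then $r\,c(Q)\le Cr^{d+1/2}$. Otherwise we use the first inequality of \eqref{split}, and we apply Lemma \ref{Lflat} to each $Q'\in\cD(sr)$ which meets both $Q$ and $F$.

The cells falling under (i) satisfy $\|g_Q\|_{Q'}\le Cs^{3/2}$. By Lemma \ref{Lnodal}, all but $Cs^{1-d-3/\ell}$ of them satisfy $\|g_Q\|_{Q'}\le Cs^3$. By H\"older's inequality, their contribution to $r\,c(Q)$ is at most
$$C\big(s^{1/2-3/(\ell q)}+s^{2-1/q}\big)r^{(d-1)/q}e(4Q,sr)\le Cs^{1/4}r^{(d-1)/q}e(4Q,sr).$$
For a cell falling under (ii), $rg_Q$ is a bounded multiple of the defining function. Lemma \ref{Ldip} applies with $r_0=sr$ and $\psi=\chi_Q\chi_{Q'}$, and there are at most $Cs^{-d}$ such cells. In all cases, therefore,
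$$r^{1-(d-1)/q}c(Q)\le Cs^{1/4}e(4Q,sr)+C_s\sum_\rho\lambda_\rho\,e(4Q,\rho)+C_sr^{d+1/2-(d-1)/q}.$$

We insert this in Lemma \ref{Lpos}(iii), use \eqref{tail} with $\veps=1/2$, and take $\ell^p$ norms. The balls $4Q$ have bounded overlap and there are at most $Cr^{-d}$ of them. So, for $R\le t\le3R/2$,
$$e\big(B(x_0,t),r\big)\le\Big(Cs^{1/4}+C_s\sum_\rho\lambda_\rho\Big)\sup_{\rho\le sr}e\big(B(x_0,t+2r^{1/2}),\rho\big)+C_sr^{1/2}.$$
Fix $s$ so that $Cs^{1/4}\le1/4$. For all small $r$, the factor in front of the supremum is then at most $1/2$. We iterate the inequality, starting from $t=R$. The scales decrease geometrically, so the radii stay below $3R/2$. Since $e(X,\rho)$ is bounded, we obtain
$$e\big(B(x_0,R),r\big)=O(r^{1/2}).$$
This is \eqref{loc} with $\Omega=B(x_0,R)$ and $\gamma=1/2+1/q$. The function $A$ is finite everywhere and zero almost everywhere, so Proposition \ref{P1} shows that $T=0$ in $\Omega$. This contradicts $x_0\in\supp T$.
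\end{proof}

\section{Construction of extremal functions}\label{S6}
It remains to prove the converse statements of Theorems \ref{T1} and \ref{T2}. Both examples are of a classical kind.

\begin{proof}[End of the proof of Theorem \ref{T1}]
Let $\alpha=\max(d-\gamma q,0)$, so that $\alpha<d$. Choose a compact set $E\subset\sd$ of dimension $\alpha$ which carries a probability measure $\mu$ with $\mu(B(\xi,\delta))\le C\delta^\alpha$. A self-similar Cantor set in a chart will do, or a single point if $\alpha=0$. The function $u=P[\mu]$ has radial limit zero outside $E$, and $M_1(u,r)$ is constant. By \cite[Lemma 3]{BH}, $u(r\xi)\le C\delta^{-d}\mu(B(\xi,\delta))$ for some $\delta\ge1-r$. Hence $M_\infty(u,r)\le C(1-r)^{\alpha-d}$, and
$$M_p(u,r)\le M_1(u,r)^{1/p}M_\infty(u,r)^{1/q}\le C(1-r)^{-\gamma}.$$
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T2}]
Let $\Sigma=\{\zeta\in\sd;\ \zeta_{d+1}=0\}$, with its surface measure (counting measure if $d=1$). Differentiate the Poisson kernel in $\zeta$, in the direction normal to $\Sigma$, and integrate over $\Sigma$. Up to a constant factor, this gives the nonzero harmonic function
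$$u(x)=x_{d+1}(1-|x|^2)\int_\Sigma\frac{d\zeta}{|x-\zeta|^{d+3}}.$$
It vanishes on the radii ending on $\Sigma$, and it tends to zero along all the others. For $r\ge1/2$,
$$|u(r\xi)|\le\frac{C(1-r)}{(1-r+|\xi_{d+1}|)^3}.$$
Hence $M_p(u,r)\le C(1-r)^{-2+1/p}$ for $1\le p\le\infty$.
\end{proof}

\begin{remark}
The last example also shows that the statement on Abel summability in Corollary \ref{C2} fails in every dimension $d\ge4$. The boundary distribution $\sum Y_n$ of $u$ is zonal. The orthonormal Gegenbauer polynomial of degree $n$ has derivative $O(n)$ at the origin, so $\|Y_n\|_2=O(n)$. The space of spherical harmonics of degree $n$ has dimension comparable to $n^{d-1}$. Choose an orthonormal basis of it in which all the coordinates of $Y_n$ are equal. These coordinates are $O(n^{(3-d)/2})$, so they tend to zero.
\end{remark}

\end{document}
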